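\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\title{The Counting Functions of Partition Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrews' fundamental problem on partition identities asks which sequences count partition ideals. We solve it up to a polynomial factor in the partial sums, by showing that the simplest separable classes are extremal among all ideals. For sequences of size $e^{(c+o(1))\sqrt n}$ we find the sharp bound on the rate of increase, and show that every sequence strictly within this bound counts an ideal exactly for all large $n$. Applications are given to Alder's problem and to partitions with $n$ copies of $n$.
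\end{abstract}

\section{Introduction}\label{s1}

This paper asks which sequences can appear in a partition identity. Three classical formulas will have a part in the answer:
\begin{align}
\label{1.1}&\sum_{\ell\ge0}\frac{q^{k\ell}}{(q;q)_\ell}=\frac1{(q^k;q)_\infty},\\
\label{1.2}&\sum_{\ell\ge0}\frac{q^{\ell^2}}{(q;q)_\ell}=\frac1{(q;q^5)_\infty(q^4;q^5)_\infty},\\
\label{1.3}&\sum_{\ell\ge0}\frac{q^{\ell^2+\ell}}{(q;q)_\ell}=\frac1{(q^2;q^5)_\infty(q^3;q^5)_\infty}.
\end{align}
Here $(x;q)_N=\prod_{j=0}^{N-1}(1-xq^j)$. The first is due to Euler, and the other two to Rogers and Ramanujan \cite[Chs.~2, 7]{book}. Each sum generates a separable integer partition (SIP) class of modulus 1 in the sense of Andrews \cite{SIP}. For \eqref{1.1} this is the class $\cP_k$ of partitions with all parts $\ge k$, whose basis consists of the partitions $k+k+\cdots+k$.

A \emph{partition ideal} is a nonempty set $\C$ of partitions that is closed under the deletion of parts. The theorems of Euler, Rogers--Ramanujan, G\"ollnitz--Gordon and Schur each say that two ideals are \emph{equivalent}: they have the same number $p(\C;n)$ of partitions of $n$ for every $n$. Andrews, who introduced these notions, posed the characterization of the equivalence classes as the fundamental problem of the subject \cite{PI}, \cite[Ch.~8]{book}. This amounts to describing the possible sequences $p(\C;n)$. He classified the ideals of order one, whose generating functions are products \cite[Th.~8.4]{book}. We know of no comparable result for arbitrary ideals.

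Let $A(n)$ and $P_k(n)$ be the numbers of partitions of size at most $n$ in $\C$ and in $\cP_k$. Our main result, Theorem~\ref{main}, is that every partition ideal has a \emph{nondecreasing} function $k(n)$ for which
\begin{equation}\label{1.4}
\frac{P_{k(n)}(n)}{Cn^4}\le A(n)\le Cn^4P_{k(n)}(n)\qquad(n\ge1),
\end{equation}
where $C$ is an absolute constant. Conversely, every nondecreasing $A$ of this form comes from an ideal, up to a polynomial factor.

Section~\ref{s2} proves an exact inequality for generating functions, and section~\ref{s3} deduces \eqref{1.4}. Section~\ref{s4} bounds the rate at which a counting function can increase. In section~\ref{s5} we show that this bound is sharp, and that below it the polynomial factor disappears altogether for large $n$. Sections~\ref{s6} and~\ref{s7} contain the applications, and the last section says what remains open.

The model for these results is Macaulay's description of Hilbert functions \cite{Mac}, which treats the case in which all parts have equal size. His lexicographic solution fails for unequal sizes; see Dalzotto and Sbarra \cite{DS}. Bell and Zelmanov \cite{BZ} gave an approximate classification, in a similar spirit, for the growth of finitely generated algebras. Theorem~\ref{mono} is an analogue of the monotonicity of $\log_p\mu_p$ for increasing families of sets \cite[Lemma~2.6]{EKL}. Its proof adapts the familiar derivation of isoperimetric inequalities from Han's entropy inequality \cite[Ch.~4]{BLM}.

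\section{General Theory}\label{s2}

It costs nothing to allow several kinds of parts of each size. In this section and the next, the kinds are numbered $1,2,3,\ldots$ and have positive integer sizes $w_1\le w_2\le\cdots$. We assume that for some $M,D\ge1$,
\begin{equation}\label{2.1}
\nu(s):=\#\{i:w_i\le s\}\le Ms^D\qquad(s\ge1).
\end{equation}
Ordinary partitions have $w_i=i$ and $M=D=1$. Constants in these two sections depend only on $M$ and $D$. The size of $\lambda$ is $|\lambda|$, the class $\cP_k$ consists of the partitions using only kinds $i\ge k$, and $x_+=\max(x,0)$.

Put $q=e^{-\beta}$ and $F(x)=-\log(1-e^{-x})$. The generating function $Z_k$ of $\cP_k$ is given by
\[
\log Z_k(\beta)=\sum_{i\ge k}F(\beta w_i).
\]

\begin{theorem}\label{mono}
For every partition ideal $\C$ and every $k$, the function
\[
\log\Bigl(\,\prod_{i\ge k}(1-q^{w_i})\sum_{\lambda\in\C}q^{|\lambda|}\Bigr)\Big/\log\frac1{1-q^{w_k}}
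\]
is nonincreasing on $0<q<1$.
\end{theorem}

For example, if the generating function of an ideal of ordinary partitions is at most $1/(q^k;q)_\infty$ at one point of $(0,1)$, it remains so from there up to $1$.

We need one elementary fact. Let $h(x)=-xF'(x)/F(x)$. With $t=e^{-x}$,
\[
h(x)=\frac{\phi(1-t)}{\phi(t)},\qquad\text{where}\quad \phi(t)=\frac{-\log(1-t)}t=1+\frac t2+\frac{t^2}3+\cdots.
\]
Hence $h$ is increasing, and $h(x)\le x/(1-e^{-x})\le1+x$. Writing $\rho(w)=h(\beta w)/\beta$, we have
\begin{equation}\label{2.2}
-\frac{d}{d\beta}F(\beta w)=\rho(w)F(\beta w),\qquad\text{and $\rho(w)$ increases with $w$.}
\end{equation}
We also put
\[
R_n(\beta)=\sum_{s\ge1}s\,\nu(s)e^{-\beta(s-n)_+}.
\]
By \eqref{2.1},
\begin{equation}\label{2.3}
R_n(\beta)=O(n^{D+2})\qquad\text{for }n\ge1,\ \beta\ge1/(2n).
\end{equation}

The next lemma is the central step. Theorem~\ref{mono} needs only the case $n=0$; the general case will let us reach individual coefficients.

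\begin{lemma}\label{ent}
Let $\C$ be a finite partition ideal, let $n\ge0$, and put
\[
Z(\beta)=\sum_{\lambda\in\C}e^{-\beta\max(|\lambda|,n)},\qquad u=\log Z-\log Z_k,\qquad\rho=\rho(w_k).
\]
Then
\begin{equation}\label{2.4}
-u'\le\rho u+(1+\beta\rho)\Delta,
\end{equation}
where $\Delta=0$ if $n=0$, and in general
\begin{equation}\label{2.5}
0\le\Delta\le\bigl(n+R_n(\beta)\bigr)A(n)e^{-\beta n}/Z.
\end{equation}
\end{lemma}

\begin{proof}
Choose $X\in\C$ at random, with $\Prob(X=\lambda)=e^{-\beta\max(|\lambda|,n)}/Z$. Let $X_i$ be the number of parts of kind $i$ in $X$, and let $X^{(i)}$ be what remains when they are all deleted. Write $H$ for entropy. By the chain rule, and because further conditioning cannot increase entropy,
\begin{equation}\label{2.6}
\log Z+\beta\,\E\max(|X|,n)=H(X)\ge\sum_iH(X_i\mid X^{(i)}).
\end{equation}

Let $G_i$ be the event $|X^{(i)}|\ge n$, and fix a value of $X^{(i)}$ for which $G_i$ holds. Since $\C$ is an ideal, the possible values of $X_i$ are $0,1,\ldots,r$ for some $r$. The value $j$ has conditional probability proportional to $e^{-\beta jw_i}$. Put
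\[
f_i=\log\sum_{j=0}^re^{-\beta jw_i}=F(\beta w_i)-F(\beta(r+1)w_i),
\]
and let $m_i$ be the conditional mean of $w_iX_i$. The conditional entropy of $X_i$ is $f_i+\beta m_i$. By \eqref{2.2},
\[
m_i=\rho(w_i)F(\beta w_i)-\rho((r+1)w_i)F(\beta(r+1)w_i)\le\rho(w_i)f_i.
\]
Since $0\le f_i\le F(\beta w_i)$, it follows that
\begin{equation}\label{2.7}
m_i\le\begin{cases}\rho f_i&\text{if }i<k,\\ \rho f_i+(\rho(w_i)-\rho)F(\beta w_i)&\text{if }i\ge k.\end{cases}
\end{equation}

Now let
\[
T=\sum_i\E(1_{G_i}w_iX_i),\qquad V=\sum_i\E(1_{G_i}f_i),\qquad\Delta=\E\max(|X|,n)-T\ge0.
\]
The right side of \eqref{2.6} is at least $V+\beta T$, so
\[
V\le\log Z+\beta\Delta.
\]
The last term in \eqref{2.7} is nonnegative. Summing \eqref{2.7} and using \eqref{2.2} therefore gives
\[
T\le\rho V-(\log Z_k)'-\rho\log Z_k.
\]
Since $-(\log Z)'=T+\Delta$, these two inequalities yield \eqref{2.4}.

It remains to estimate
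\[
\Delta=\E(n-|X|)_++\sum_i\E(1_{G_i^c}w_iX_i),
\]
which vanishes when $n=0$. The first term is at most $nA(n)e^{-\beta n}/Z$. In the second, $X$ consists of some $\mu\in\C$ with $|\mu|<n$ together with $j\ge1$ parts of kind $i$. There are at most $A(n)$ choices for $\mu$, and at most $\nu(s)$ pairs $(i,j)$ with $jw_i=s$. Each contributes at most $se^{-\beta\max(s,n)}/Z$. This proves \eqref{2.5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mono}]
For finite $\C$ take $n=0$ in Lemma~\ref{ent}. By \eqref{2.2},
\[
\Bigl(\frac{u}{F(\beta w_k)}\Bigr)'=\frac{u'+\rho u}{F(\beta w_k)}\ge0,
\]
which is the assertion. In general, apply this to $\{\lambda\in\C:|\lambda|\le N\}$ and let $N\to\infty$.
\end{proof}

\section{The Classification Theorem}\label{s3}

Call two positive functions \emph{polynomially equivalent} if their ratio lies between two fixed powers of $n+1$ for all $n\ge1$.

\begin{theorem}\label{main}
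There is a constant $C$ with the following property. For every partition ideal $\C$ there is a nondecreasing sequence of positive integers $k(n)$ such that
\begin{equation}\label{3.1}
\frac{P_{k(n)}(n)}{Cn^{D+3}}\le A(n)\le Cn^{D+3}P_{k(n)}(n)\qquad(n\ge1).
\end{equation}

Conversely, let $k(n)$ be nondecreasing. Then the set $\mathcal K$ consisting of the empty partition and all $\lambda$ with $\lambda\in\cP_{k(|\lambda|)}$ is a partition ideal. Any nondecreasing function that is polynomially equivalent to $P_{k(n)}(n)$ is polynomially equivalent to $\#\{\lambda\in\mathcal K:|\lambda|\le n\}$.
\end{theorem}

\begin{remark}
Partial sums are needed because $p(\C;n)$ may vanish for every odd $n$. When $p(\C;n)$ is nondecreasing, it is polynomially equivalent to $A(n)$.
\end{remark}

The proof uses two lemmas about
\[
S_k(n)=\min_{\beta>0}\bigl(\beta n+\log Z_k(\beta)\bigr)\qquad(n\ge1).
\]
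The minimum exists because the bracket tends to infinity as $\beta\to0$ and as $\beta\to\infty$.

\begin{lemma}\label{down}
There is a constant $C_1\ge1$ such that, for every partition ideal, if $w_k\le n\le N$ and $A(N)\ge e^{S_k(N)}$, then
\[
A(n)\ge\frac{e^{S_k(n)}}{C_1n^{D+3}}.
\]
\end{lemma}

\begin{proof}
Since $A(n)\ge1$ and $e^{S_k(n)}\le e^nZ_1(1)$, any bounded range of $n$ is covered by enlarging $C_1$. So assume $e^{-n}Z_1(1)\le1/(2e)$. Discard the members of $\C$ of size greater than $N$, and let $Z$ and $u$ be as in Lemma~\ref{ent}.

Let $\beta_0$ attain the minimum in $S_k(N)$, so that $A(N)e^{-\beta_0N}\ge Z_k(\beta_0)$. Put $\beta_1=\max(\beta_0,1/n)$. We claim that
\[
u(\beta_1)\ge-1.
\]
If $\beta_1=\beta_0$, this follows from $Z(\beta_0)\ge A(N)e^{-\beta_0N}$. Otherwise, note that the inequality $\sum_{\lambda\in\C}e^{-\beta|\lambda|}\ge Z_k(\beta)$ holds at $\beta_0$. By Theorem~\ref{mono} it also holds at $\beta=1/n$. There, replacing $|\lambda|$ by $\max(|\lambda|,n)$ loses at most a factor $e$, and the claim follows.

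For $\beta\ge2$, on the other hand,
\[
e^{u}\le Z(\beta)\le\sum_{\lambda\in\C}e^{-n-|\lambda|}\le\frac1{2e}.
\]
Thus $\beta_1<2$, and there is a last point $\beta_2\in[\beta_1,2]$ at which $u=-1$. On $[\beta_2,2]$ we have $u<0$ and $1+\beta\rho\le2+\beta w_k\le2+2n$. Hence Lemma~\ref{ent} and \eqref{2.3} give
\[
-(e^u)'\le(2+2n)\bigl(n+R_n(\beta)\bigr)\frac{A(n)e^{-\beta n}}{Z_k(\beta)}
\le O(n^{D+3})A(n)e^{-S_k(n)}.
\]
The function $e^u$ falls by at least $1/(2e)$ on this interval, whose length is less than 2. The lemma follows.
\end{proof}

\begin{lemma}\label{cher}
We have $P_k(n)\le e^{S_k(n)}$. If $w_k\le n$, then $e^{S_k(n)}\le C_2n^{D+2}P_k(n)$ for a constant $C_2$.
\end{lemma}

\begin{proof}
The first assertion holds because $P_k(n)e^{-\beta n}\le Z_k(\beta)$ for all $\beta$.

For the second, let $\beta$ attain the minimum in $S_k(n)$. Let $Y$ be the size of a random member of $\cP_k$, chosen with probabilities $e^{-\beta|\lambda|}/Z_k(\beta)$. Then
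\[
n=\E Y\ge\frac{w_k}{e^{\beta w_k}-1},\qquad\text{so}\qquad
\beta\ge\frac{\log(1+w_k/n)}{w_k}\ge\frac{\log2}n.
\]
Let $\tau(s)$ be the sum of the $w_i$ with $i\ge k$ and $w_i\mid s$; thus $\tau(s)\le s\nu(s)$. Logarithmic differentiation of the product $Z_k$ gives
\[
y\,\Prob(Y=y)=\sum_{s\ge1}\tau(s)e^{-\beta s}\Prob(Y=y-s),\qquad n=\sum_{s\ge1}\tau(s)e^{-\beta s}.
\]
Sum the first identity over $y>n$ and subtract $n\Prob(Y>n)$. We obtain
\[
\E(Y-n)_+=\sum_{s\ge1}\tau(s)e^{-\beta s}\Prob(n-s<Y\le n).
\]
The last probability is at most $P_k(n)e^{-\beta(n-s)_+}/Z_k(\beta)$. Therefore
\[
\E(Y-n)_+\le R_n(\beta)P_k(n)e^{-S_k(n)}.
\]
Also $\Prob(Y=n)\le P_k(n)e^{-S_k(n)}$. Since $Y$ is an integer with mean $n$,
\[
1\le\Prob(Y=n)+2\,\E(Y-n)_+\le\bigl(1+2R_n(\beta)\bigr)P_k(n)e^{-S_k(n)},
\]
and \eqref{2.3} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $m\ge1$, let $j(m)$ be the least $k$ such that $P_k(m)\le C_1m^{D+3}A(m)$. It exists because $P_k(m)=1$ for large $k$. Put
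\[
k(n)=\max_{1\le m\le n}j(m).
\]
Since $P_k(n)$ is nonincreasing in $k$, the left half of \eqref{3.1} holds.

The right half is trivial if $k(n)=1$. Otherwise let $k=k(n)-1$. For some $m\le n$,
\[
e^{S_k(m)}\ge P_k(m)>C_1m^{D+3}A(m).
\]
In particular $P_k(m)>1$, so $w_k\le m$. Lemma~\ref{down} now shows that $A(n)<e^{S_k(n)}$. A partition of size at most $n$ has at most $n$ parts of kind $k$, so Lemma~\ref{cher} gives
\[
A(n)<C_2n^{D+2}P_k(n)\le C_2n^{D+2}(n+1)P_{k(n)}(n).
\]

For the converse, deleting parts cannot increase $k(|\lambda|)$, so $\mathcal K$ is an ideal. Moreover
\[
P_{k(n)}(n)\le\#\{\lambda\in\mathcal K:|\lambda|\le n\}\le1+\sum_{m=1}^nP_{k(m)}(m).
\]
If $P_{k(n)}(n)$ is polynomially equivalent to a nondecreasing function, then the right side is polynomially equivalent to the same function.
\end{proof}

\section{The Rate of Increase}\label{s4}

In sections~\ref{s4}--\ref{s6} all partitions are ordinary. The classical ideals have $\log A(n)\sim c\sqrt n$, and $\log A(n)$ increases at the rate $c/(2\sqrt n)$. We now ask how much faster it can increase for an arbitrary ideal with the same $c$.

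The following notation will be needed for several functions $f$. Let $f$ be smooth, strictly decreasing and strictly convex on $(0,\infty)$, with $0<f\le F$. Put $I(y)=\int_y^\infty f$. For $\kappa>0$ let
\begin{equation}\label{4.1}
s(\kappa)=\min_{b>0}\Bigl(b+\int_\kappa^\infty f(bx)\,dx\Bigr)=\min_{b>0}\Bigl(b+\frac{I(b\kappa)}b\Bigr).
\end{equation}
The bracket is strictly convex in $b$ and tends to infinity at both ends, so it has a unique minimum point $b_\kappa$. The function $s$ is continuous and decreases strictly from $2\sqrt{I(0)}$ to $0$.

For $0<c<2\sqrt{I(0)}$, define $\kappa(c)$ by $s(\kappa(c))=c$, and put $b(c)=b_{\kappa(c)}$. With $y=b(c)\kappa(c)$, differentiation in \eqref{4.1} gives
\begin{equation}\label{4.2}
b(c)^2=I(y)+yf(y),\qquad c=b(c)+\frac{I(y)}{b(c)}.
\end{equation}
In particular,
\begin{equation}\label{4.3}
b(c)>c/2.
\end{equation}

When $f=F$ we write $b^*(c)$ for $b(c)$. In that case $I(y)=\mathrm{Li}_2(e^{-y})$, and $c$ ranges up to the Hardy--Ramanujan constant $\pi\sqrt{2/3}$. For example, the Rogers--Ramanujan constant $c=2\pi/\sqrt{15}$ has $c/2=0.81\ldots$ and $b^*(c)=1.04\ldots$.

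\begin{theorem}\label{rate}
Let $\C$ be a partition ideal with $\log A(n)\sim c\sqrt n$, where $0<c<\pi\sqrt{2/3}$. If $n\to\infty$, $N\ge n$ and $N/n\to1$, then
\[
\log\frac{A(N)}{A(n)}\le\bigl(b^*(c)+o(1)\bigr)\frac{N-n}{\sqrt n}+O(\log n).
\]
\end{theorem}

\begin{proof}
Take $f=F$. Suppose first that $k/\sqrt n\to\kappa>0$, and put $\beta=b/\sqrt n$. Comparison with an integral shows that $(\beta n+\log Z_k(\beta))/\sqrt n$ tends to the bracket in \eqref{4.1}. These functions are convex in $b$, so their minima and minimum points converge as well. Thus $S_k(n)\sim s(\kappa)\sqrt n$, and the minimizing $\beta$ is asymptotic to $b_\kappa/\sqrt n$.

Now let $k$ be the least integer with $S_k(N)\le\log A(N)$. Since $S_k(N)$ decreases in $k$ and $s$ is strictly decreasing, $k/\sqrt n\to\kappa(c)$. If $\beta$ attains the minimum in $S_k(N)$, then
\[
\log A(N)<S_{k-1}(N)\le S_k(N)+F(\beta(k-1))=S_k(N)+O(1).
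\]
By Lemma~\ref{down}, $\log A(n)\ge S_k(n)-O(\log n)$. Finally, if $\beta'$ attains the minimum in $S_k(n)$, then $S_k(N)\le S_k(n)+\beta'(N-n)$ and $\beta'\sqrt n\to b^*(c)$.
\end{proof}

\section{Exact Realization}\label{s5}

We next construct ideals whose counts are prescribed exactly. A simple observation about SIP classes already shows how much freedom there is.

\begin{theorem}\label{sand}
Let $1\le k_1\le k_2\le\cdots$ be integers. Suppose that for each $n\ge0$ the integer $a(n)$ lies between the coefficients of $q^n$ in
\[
1+\sum_{\ell\ge1}\frac{q^{\ell k_{\ell+1}}}{(q;q)_\ell}\qquad\text{and}\qquad1+\sum_{\ell\ge1}\frac{q^{\ell k_\ell}}{(q;q)_\ell}.
\]
Then some partition ideal has $p(\C;n)=a(n)$ for all $n$. In particular, this holds for every integer sequence between the coefficients of \eqref{1.3} and \eqref{1.2}.
\end{theorem}

\begin{proof}
The two series generate SIP classes $\G'\subseteq\G$. A partition with $\ell$ parts is in $\G'$ if its parts are $\ge k_{\ell+1}$, and in $\G$ if they are $\ge k_\ell$. Deleting one or more parts from a member of $\G$ leaves a member of $\G'$. So every set between $\G'$ and $\G$ is an ideal. The last assertion is the case $k_\ell=\ell$.
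\end{proof}

For example, take $k_\ell=\ell$ and $n=9$. We must include $9$, $6+3$ and $5+4$, while $7+2$ and $3+3+3$ are optional.

The principal result of this section is a converse to Theorem~\ref{rate}. Say that a sequence of positive integers $a(n)$ has \emph{type} $(c,\gamma)$ if $\log a(n)\sim c\sqrt n$ and
\begin{equation}\label{5.1}
a(n)\le(1+o(1))\,e^{\gamma(n-m)/\sqrt n}a(m)\qquad\text{uniformly for }n-\sqrt n\le m\le n.
\end{equation}
Any sequence asymptotic to $Cn^\alpha e^{c\sqrt n}$ has type $(c,c/2)$.

\begin{theorem}\label{exact}
Let $0<c<\pi\sqrt{2/3}$. If $\gamma<b^*(c)$, then for every sequence of type $(c,\gamma)$ there is a partition ideal with
\[
p(\C;n)=a(n)\qquad\text{for all sufficiently large }n.
\]
If $\gamma>b^*(c)$, this fails for some sequence of type $(c,\gamma)$, even if a polynomial factor is allowed.
\end{theorem}

With a view to section~\ref{s6}, we shall build $\C$ inside a prescribed ideal $\B$. Fix $L\ge2$ and a partition ideal $\Pi$ with parts in $\{1,\ldots,L\}$ that contains the one-part partitions $1$ and $2$. The $t$-th \emph{block} of a partition consists of its parts in $(tL,(t+1)L]$. Let $\B$ be the ideal of partitions whose $t$-th block, with $tL$ subtracted from each part, lies in $\Pi$ for every $t\ge0$.

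Let $\ell(\pi)$ be the number of parts of $\pi$. The function
\begin{equation}\label{5.2}
f(y)=\frac1L\log\sum_{\pi\in\Pi}e^{-y\ell(\pi)}
\end{equation}
meets the conditions of section~\ref{s4}. In the next two lemmas, $I$, $s$, $\kappa(c)$ and $b(c)$ refer to this $f$.

The first lemma is a local limit theorem of the standard kind. Let $K=K(n)$ be integers with $KL/\sqrt n\to\kappa>0$. Choose $X$ among the members of $\B$ with all parts $>KL$, with probabilities $e^{-\beta|\lambda|}/W$, where $\beta$ is fixed by $\E|X|=n$. The blocks of $X$ are independent. Let $\sigma^2$ be the variance of $|X|$, and let $Y_J$ be the total size of the blocks with $t\ge K+J$.

\begin{lemma}\label{llt}
We have $\beta\sqrt n\to b_\kappa$, $\beta n+\log W\sim s(\kappa)\sqrt n$ and $\sigma^2\asymp n^{3/2}$. For each fixed $J\ge0$, uniformly in the integer $m$,
\begin{equation}\label{5.3}
\sigma\sqrt{2\pi}\,\Prob(Y_J=m)=e^{-(m-n)^2/2\sigma^2}+o(1).
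\end{equation}
\end{lemma}

\begin{proof}
For any $\beta>0$,
\[
\sum_{t\ge K}Lf(\beta(t+1)L)\le\log W\le\sum_{t\ge K}Lf(\beta tL).
\]
Our $\beta$ minimizes the convex function $\beta n+\log W$. So the first two assertions follow as in the proof of Theorem~\ref{rate}.

Let $\xi_t$ be the size of the $t$-th block. At most $(\ell+1)^L$ members of $\Pi$ have $\ell$ parts, so $\E\xi_t^r=O(t^re^{-\beta tL})$ for fixed $r\ge1$. Hence
\[
\sum_t\E\xi_t^2=O(n^{3/2}),\qquad\sum_t\E\xi_t^3=O(n^2).
\]
There is also an $\eta>0$ such that, for large $n$ and $K\le t\le2K$,
\begin{equation}\label{5.4}
\Prob(\xi_t=v)\ge\eta\qquad\text{for }v=0,\ tL+1,\ tL+2.
\end{equation}
It follows that $\sigma^2\asymp n^{3/2}$. Omitting $J$ blocks changes the mean by $O(\sqrt n)$ and the variance by $O(n)$. By Lyapunov's theorem, the characteristic function of $(Y_J-n)/\sigma$ tends pointwise to that of the standard normal law.

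By \eqref{5.4}, there is an $\eta_1>0$ such that $|\E e^{i\theta Y_J}|\le e^{-\eta_1\Sigma(\theta)}$, where
\[
\Sigma(\theta)=\sum_{t=K+J}^{2K}\Bigl(\sin^2\frac{(tL+1)\theta}2+\sin^2\frac{(tL+2)\theta}2\Bigr).
\]
We claim that $\Sigma(\theta)\gg\min(K,K^3\theta^2)$ for $|\theta|\le\pi$. If $|\theta|\ge\pi/L$, each summand is at least $1-\cos(\pi/2L)$. Otherwise put $\psi=L\theta/2$, so that $|\psi|<\pi/2$, and keep only the first sine. Summing a geometric series gives
\[
\Sigma(\theta)\ge\frac{K-J}2-\frac1{2|\sin\psi|},
\]
which suffices for $|\psi|\ge2\pi/K$. For smaller $\psi$, compare the sum with
\[
K\int_1^2\sin^2(xK\psi)\,dx\gg K^3\psi^2.
\]
The comparison is uniform because $\sin^2(xv)/v^2$ is uniformly continuous for $1\le x\le3$, $|v|\le2\pi$. This proves the claim.

Since $\sigma^2\asymp K^3$, the claim shows that the characteristic function of $(Y_J-n)/\sigma$, restricted to $[-\pi\sigma,\pi\sigma]$, converges in $L^1$. Fourier inversion gives \eqref{5.3}.
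\end{proof}

\begin{lemma}\label{lex}
Let $0<c<2\sqrt{I(0)}$ and $\gamma<b(c)$. For every sequence of type $(c,\gamma)$ there is a partition ideal $\C\subseteq\B$ with $p(\C;n)=a(n)$ for all large $n$.
\end{lemma}

\begin{proof}
We use Macaulay's lexicographic order. Write $\lambda\prec\mu$ if, at the smallest part size where their multiplicities differ, $\lambda$ has fewer parts. Deleting parts moves a partition down in this order.

Let $B_K(n)$ count the members of $\B$ of size $n$ with all parts $>KL$. If $KL/\sqrt n\to\kappa>0$, Lemma~\ref{llt} with $J=0$ gives
\begin{equation}\label{5.5}
\log B_K(n)\sim s(\kappa)\sqrt n.
\end{equation}
Taking $\kappa<\kappa(c)$, we see that $p(\B;n)\ge a(n)$ for large $n$. Let $\varphi_n$ be the $a(n)$-th member of $\B$ of size $n$ in increasing order, and let $K=K(n)$ be the index of its first nonempty block. Then $B_{K+1}(n)<a(n)\le B_K(n)$. Since $B_K(n)$ is monotone in $K$, \eqref{5.5} implies
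\[
KL/\sqrt n\to\kappa(c).
\]
Let $X$, $\beta$, $W$ and $\sigma$ correspond to this $K$.

Let $N(m)$ be the number of $\lambda\in\B$ with $|\lambda|=m$ and $\lambda\preceq\varphi_n$. We claim that
\begin{equation}\label{5.6}
N(m)=(1+o(1))\,e^{-\beta(n-m)}a(n)\qquad\text{uniformly for }n-\sqrt n\le m\le n.
\end{equation}
All such $\lambda$ have parts $>KL$, so
\[
N(m)=We^{\beta m}\,\Prob(X\preceq\varphi_n,\ |X|=m).
\]
Fix $J\ge1$. Let $U$ consist of the blocks $K,\ldots,K+J-1$ of $X$, and let $U_0$ consist of the same blocks of $\varphi_n$. Let $E$ be the event $U\prec U_0$, and $E'$ the event $U=U_0$. Then
\[
E\subseteq\{X\preceq\varphi_n\}\subseteq E\cup E'.
\]
The event $E$ occurs whenever block $K$ of $X$ is empty. So \eqref{5.4} gives $\Prob(E)\ge\eta$ and $\Prob(E')\le(1-\eta)^J$.

Now $|X|=|U|+Y_J$, the two terms are independent, and $\E|U|=O(\sqrt n)=o(\sigma)$. Conditioning on $U$ and applying \eqref{5.3}, we find, uniformly in our range of $m$, that
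\[
\Prob(E)-o(1)\le\sigma\sqrt{2\pi}\,\Prob(X\preceq\varphi_n,\ |X|=m)\le\Prob(E)+(1-\eta)^J+o(1).
\]
Here $\Prob(E)$ does not depend on $m$, and $\eta$ does not depend on $J$. Since $J$ is arbitrary and $N(n)=a(n)$, we obtain \eqref{5.6}.

Put $\delta=\min(\kappa(c)/2,1/4)$. We have $\beta\sqrt n\to b(c)>\gamma$. So by \eqref{5.1} and \eqref{5.6} there is an $n_0\ge4$ such that, for $n\ge n_0$, we have $KL\ge\delta\sqrt n$ and
\[
N(m)<a(m)\qquad\text{when }\delta\sqrt n\le n-m\le\sqrt n.
\]
For $m\ge n_0$ the last inequality forces $\varphi_n\prec\varphi_m$. It follows that
\begin{equation}\label{5.7}
\varphi_n\prec\varphi_m\qquad\text{whenever }n_0\le m\le n-\delta\sqrt n.
\end{equation}
Indeed, if $n-m>\sqrt n$, put $n'=n-\lceil\delta\sqrt n\rceil$. Then $\varphi_n\prec\varphi_{n'}$ and $m\le n'-\delta\sqrt{n'}$, so induction on $n$ applies.

Let $\C$ consist of the members of $\B$ of size less than $n_0$, together with all $\lambda\in\B$ such that $|\lambda|\ge n_0$ and $\lambda\preceq\varphi_{|\lambda|}$. Then $p(\C;n)=a(n)$ for $n\ge n_0$.

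To see that $\C$ is an ideal, let $\lambda\in\C$ have size $n\ge n_0$, and let $\mu$ arise from it by deleting at least one part. Every part of $\lambda$ exceeds $\delta\sqrt n$, so $m=|\mu|\le n-\delta\sqrt n$. Either $m<n_0$, or $\mu\prec\lambda\preceq\varphi_n\prec\varphi_m$ by \eqref{5.7}. In both cases $\mu\in\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Take $L=2$, and let $\Pi$ consist of all partitions into 1's and 2's. Then $f=F$, and the first assertion is Lemma~\ref{lex}.

Now let $\gamma>b^*(c)$. Choose a rapidly increasing sequence $n_j$, and alter the function $c\sqrt x$ as follows. Starting at $n_j$, let it rise with derivative $\gamma/\sqrt x$ over an interval of length $n_j^{3/4}$, and then stay constant until $c\sqrt x$ catches up. Call the result $g(x)$.

The sequence $a(n)=\lfloor e^{g(n)}\rfloor$ is nondecreasing and has type $(c,\gamma)$. If an ideal had $p(\C;n)=n^{O(1)}a(n)$ for large $n$, it would have $\log A(n)=g(n)+O(\log n)$. This contradicts Theorem~\ref{rate} with $n=n_j$ and $N=n_j+\lfloor n_j^{3/4}\rfloor$.
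\end{proof}

\section{Alder's Problem}\label{s6}

Call a partition \emph{$d$-distinct} if its parts differ by at least $d$. Let $q_d(n)$ count the $d$-distinct partitions of $n$, and let $Q_d(n)$ count the partitions of $n$ into parts $\equiv\pm1\pmod{d+3}$.

For $d=1,2,3$, the theorems of Euler, Rogers--Ramanujan and Schur say that $Q_d(n)$ counts an ideal of $d$-distinct partitions. Lehmer \cite{Leh} and Alder \cite{Ald} proved that the obvious extensions to larger $d$ do not exist. What survives is the inequality $q_d(n)\ge Q_d(n)$, conjectured by Alder and proved by Andrews \cite{A71}, Yee \cite{Yee}, and Alfes, Jameson and Lemke Oliver \cite{AJL}. We shall show that for large $n$ there is nevertheless an identity for every $d$.

We use three known facts, all of which may be found in \cite{A71} and \cite{AJL}. First, by a theorem of Meinardus, $\log q_d(n)\sim c_d\sqrt n$, where
\[
c_d=2\Bigl(\frac d2\log^2x_d+\mathrm{Li}_2(x_d^d)\Bigr)^{1/2},\qquad x_d^d+x_d=1,\quad0<x_d<1.
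\]
Second, $Q_d(n)$ is asymptotic to a constant times $n^{-3/4}\exp\bigl(2\pi\sqrt{n/(3d+9)}\bigr)$. Third, $2\pi/\sqrt{3d+9}<c_d$ for $d\ge4$.

\begin{theorem}\label{gap}
Let $d\ge1$ and $0<c<c_d$. For every integer sequence $a(n)\sim Cn^\alpha e^{c\sqrt n}$, with $C>0$, there is an ideal $\C$ of $d$-distinct partitions such that $p(\C;n)=a(n)$ for all large $n$.
\end{theorem}

The constant $c_d$ clearly cannot be increased.

\begin{proof}
For $L\ge d+1$, let $\Pi$ consist of the $d$-distinct partitions with parts at most $L-d+1$. Then every member of $\B$ is $d$-distinct. The sequence has type $(c,c/2)$. By \eqref{4.3} and Lemma~\ref{lex}, it is enough to show that $2\sqrt{I(0)}>c$ for large $L$.

Let $\Pi^+$ be the finite set of all $d$-distinct partitions with parts at most $L$. Define $f^+$ and $I^+$ from $\Pi^+$ as in \eqref{5.2}. A member of $\Pi^+$ has at most one part exceeding $L-d+1$, so
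\[
f^+(y)\le f(y)+\frac1L\log(1+de^{-y}),\qquad I^+(0)\le I(0)+\frac dL.
\]
Every block of a $d$-distinct partition comes from $\Pi^+$. Hence, for all $\beta>0$,
\[
q_d(n)e^{-\beta n}\le|\Pi^+|\exp\Bigl(\sum_{t\ge1}Lf^+(\beta tL)\Bigr)\le|\Pi^+|\,e^{I^+(0)/\beta}.
\]
Optimizing $\beta$ gives $c_d\le2\sqrt{I(0)+d/L}$, which is what we need.
\end{proof}

\begin{corollary}\label{alder}
For every $d\ge4$ there is an ideal of $d$-distinct partitions which, for all large $n$, contains exactly as many partitions of $n$ as there are partitions of $n$ into parts $\equiv\pm1\pmod{d+3}$.
\end{corollary}

\begin{proof}
Take $a(n)=Q_d(n)$ in Theorem~\ref{gap}.
\end{proof}

\section{Partitions with $n$ copies of $n$}\label{s7}

Agarwal and Andrews \cite{AA} considered partitions in which a part of size $n$ carries a subscript between $1$ and $n$. List these parts as $1_1,2_1,2_2,3_1,\ldots$. Then $\nu(s)=s(s+1)/2\le s^2$, and Theorem~\ref{main} gives the following.

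\begin{corollary}
For every ideal of partitions with $n$ copies of $n$ there is a nondecreasing function $k(N)$ with this property. The number of members of size at most $N$ is within a factor $CN^5$ of the number of all partitions with $n$ copies of $n$, of size at most $N$, that avoid the first $k(N)-1$ parts in the list. The constant $C$ is absolute.
\end{corollary}

The same generality gives an approximate form of Macaulay's theorem for unequal degrees.

\begin{corollary}
Let $R$ be a nonzero commutative graded algebra over a field, generated by homogeneous elements of degrees $w_1\le w_2\le\cdots$ satisfying \eqref{2.1}. Then \eqref{3.1} holds for $A(n)=\sum_{m\le n}\dim R_m$ and some nondecreasing $k(n)$.
\end{corollary}

\begin{proof}
Order the monomials in the generators lexicographically within each degree. Keep those that are not linear combinations in $R$ of smaller ones. They form a basis of $R$. Since the order respects multiplication, every divisor of a retained monomial is retained. So the retained monomials form a partition ideal.
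\end{proof}

\section{Conclusion}\label{s8}

Two limitations should be stated, and each leaves a question.

The first is that we have not characterized the equivalence classes exactly. Theorem~\ref{main} covers every ideal but allows a polynomial factor. Theorem~\ref{exact} has no such factor, but assumes \eqref{5.1} and omits finitely many $n$. Macaulay's construction cannot close this gap by itself. For instance, there are three partitions of 6 into even parts and none of 3, whereas the three lexicographically smallest partitions of 6 include $3+3$. Can the partial sums of every ideal be matched within a bounded factor by an ideal made of lexicographic initial segments?

The second is that the ideals of Corollary~\ref{alder} are defined by a threshold that moves with the size of the partition, rather than by local difference conditions. Is there such an ideal for which the identity holds for all $n$? Can it be a linked ideal or an SIP class, as it is for $d\le3$?

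\begin{thebibliography}{99}
\bibitem{AA} A. K. Agarwal and G. E. Andrews, Rogers--Ramanujan identities for partitions with ``$n$ copies of $n$'', \emph{J. Combin. Theory Ser. A} 45 (1987), 40--49.
\bibitem{Ald} H. L. Alder, The nonexistence of certain identities in the theory of partitions and compositions, \emph{Bull. Amer. Math. Soc.} 54 (1948), 712--722.
\bibitem{AJL} C. Alfes, M. Jameson and R. J. Lemke Oliver, Proof of the Alder--Andrews conjecture, \emph{Proc. Amer. Math. Soc.} 139 (2011), 63--78.
\bibitem{A71} G. E. Andrews, On a partition problem of H. L. Alder, \emph{Pacific J. Math.} 36 (1971), 279--284.
\bibitem{PI} G. E. Andrews, Partition identities, \emph{Advances in Math.} 9 (1972), 10--51.
\bibitem{book} G. E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.
\bibitem{SIP} G. E. Andrews, Separable integer partition classes, \emph{Trans. Amer. Math. Soc. Ser. B} 9 (2022), 619--647; arXiv:2008.06469.
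\bibitem{BZ} J. Bell and E. Zelmanov, On the growth of algebras, semigroups, and hereditary languages, \emph{Invent. Math.} 224 (2021), 683--697.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{DS} G. Dalzotto and E. Sbarra, On non-standard graded algebras, arXiv:math/0506333.
\bibitem{EKL} D. Ellis, N. Keller and N. Lifshitz, Stability versions of Erd\H{o}s--Ko--Rado type theorems, via isoperimetry, arXiv:1604.02160.
\bibitem{Leh} D. H. Lehmer, Two nonexistence theorems on partitions, \emph{Bull. Amer. Math. Soc.} 52 (1946), 538--544.
\bibitem{Mac} F. S. Macaulay, Some properties of enumeration in the theory of modular systems, \emph{Proc. London Math. Soc.} (2) 26 (1927), 531--555.
\bibitem{Yee} A. J. Yee, Alder's conjecture, \emph{J. Reine Angew. Math.} 616 (2008), 67--88.
\end{thebibliography}

\end{document}
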